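\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sch}{\mathbb S}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\gs}{\mathfrak{sl}}
\newcommand{\SP}{\#\mathsf P}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sgn}{sgn}

\title[Rectangular Kronecker coefficients]{Colored set partitions and the hardness of rectangular Kronecker coefficients}
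\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that computing the \emph{rectangular Kronecker coefficient} $g(\lambda,n^d,n^d)$ is $\SP$-hard, even when the input is written in unary. The same is true of the symmetric version of this coefficient that occurs in geometric complexity theory. For every $\varepsilon>0$, both problems remain hard when at most $d^\varepsilon$ cells of $\lambda$ lie below its second row. When there are $O(\log^2 nd)$ such cells, we compute $g(\lambda,n^d,n^d)$ in polynomial time. The proof of hardness writes the trace of a permutation matrix on a zero weight space in two ways: as a combination of rectangular Kronecker coefficients, and as a polynomial that counts colored set partitions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $U$, $V$ and $C$ be finite dimensional complex vector spaces, and write $\Sch_\lambda$ for the Schur functor indexed by a partition $\lambda$. Howe duality \cite{Ho} decomposes the symmetric algebra on a tensor product of two spaces without multiplicities. With three spaces the decomposition becomes
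\begin{equation}\label{eq:three}
\Sym^N(U\otimes V\otimes C)\cong\bigoplus_{\lambda,\mu,\nu\vdash N}
(\Sch_\mu U\otimes \Sch_\nu V\otimes \Sch_\lambda C)^{\oplus g(\lambda,\mu,\nu)},
\end{equation}
where the multiplicities $g(\lambda,\mu,\nu)$ are the Kronecker coefficients of the symmetric group $S_N$.

Now let $U=V=\CC^d$ and take the invariants of $SL_d\times SL_d$. The only surviving terms have $\mu$ and $\nu$ equal to the rectangle $n^d$ with $d$ rows of length $n$, so that
\begin{equation}\label{eq:rect}
\Sym^{nd}(\CC^d\otimes \CC^d\otimes C)^{SL_d\times SL_d}\cong\bigoplus_{\lambda\vdash nd}
(\Sch_\lambda C)^{\oplus g(\lambda,n^d,n^d)}.
\end{equation}
These \emph{rectangular} coefficients are the ones needed in the approach of Mulmuley and Sohoni \cite{MS} to the permanent versus determinant problem. More precisely, the multiplicities in the polynomial part of the coordinate ring of the $GL_{d^2}$-orbit of the determinant are the \emph{symmetric} rectangular coefficients $sk(\lambda,n^d)$. They are obtained by also requiring invariance under transposition \cite{BLMW}.

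The complexity of general Kronecker coefficients has been studied since Narayanan's work on Littlewood--Richardson coefficients \cite{Na}. B\"urgisser and Ikenmeyer \cite{BI} proved that computing them is $\SP$-hard for binary input and that they lie in $\mathsf{GapP}$. Hardness for unary input follows from the work of Ikenmeyer, Mulmuley and Walter \cite{IMW}, and Pak and Panova \cite{PP2} extended it to reduced Kronecker coefficients. A recent preprint \cite{TR} shows that it is enough for one of the three partitions to have two rows.

None of these reductions produces two rectangles, and there is an obstacle to adapting them. The reduction in \cite{IMW} works at the boundary of the region where the coefficients are positive. For rectangles, however, every $\lambda$ with at most $d^2$ rows gives a positive coefficient after stretching \cite{BCI}; see also \cite{IP}. Moreover, the rectangular coefficients with $\ell(\lambda)\le2$ are easy to compute, being differences of coefficients of a $q$-binomial \cite{PP1}. Panova \cite[Section 4]{Pa} has nevertheless suggested that the rectangular family is as hard as the general problem. To our knowledge no hardness result was known for it, in unary or in binary.

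In this paper we prove that $g(\lambda,n^d,n^d)$ and $sk(\lambda,n^d)$ are both $\SP$-hard to compute from unary input. In particular, every Kronecker coefficient can be computed in polynomial time from rectangular ones.

Our use of polynomial dependence on a parameter follows the construction of the multiset partition algebra by Orellana and Zabrocki \cite{OZ}. They let the permutation matrices in $GL_n$ act on one side of Howe duality and sort the resulting sums by colored multiset partitions. The number of colorings is a polynomial in $n$, so $n$ may be replaced by an indeterminate. A similar count arises for a permutation matrix with $r$ cycles of length $c$, acting on the zero weight space of a Schur functor of $\gs_{cr}$. We obtain a polynomial $\Phi_f(x,y)$ whose \emph{values} at $(c,r)$ are linear combinations of rectangular Kronecker coefficients, and whose \emph{coefficients} determine permanents. Interpolation then does the rest.

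Several other ingredients are classical. The stable formula for rectangular coefficients is due to Manivel \cite{Man}, and we use Kostant's theory of covariants \cite{Ko}. Evaluating generalized exponents at a root of unity is an argument in the style of Kostant and Springer \cite{Sp}; for type $A$ see Lascoux, Leclerc and Thibon \cite{LLT}. Lemma \ref{lem:factor} is a variant of a factorization of Littlewood \cite{Li}. The passage from a squared determinant to a permanent is modeled on the estimator of Godsil and Gutman \cite{GG}.

Our results concern exact computation. They do not determine the complexity of deciding whether $g(\lambda,n^d,n^d)>0$. They also do not address the formal conjecture in \cite{Pa}, which says that the rectangular coefficients belong to $\SP$ only if all Kronecker coefficients do.

We obtain the following results.
\begin{enumerate}
\item A polynomial $\Phi_f(x,y)$ attached to a symmetric function $f$, and a formula that recovers permanents from its coefficients (Proposition \ref{prop:per}).
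\item An expression for the values of $\Phi_f$ in terms of rectangular Kronecker coefficients, when $f$ is a product of Schur functions (Theorem \ref{th:values}).
\item A proof that $g(\lambda,n^d,n^d)$ and $sk(\lambda,n^d)$ are $\SP$-hard, even with at most $d^\varepsilon$ cells below the second row of $\lambda$ (Theorem \ref{th:hard}).
\item An algorithm for $g(\lambda,n^d,n^d)$ that runs in time $2^{O(\sqrt t)}(nd)^{O(1)}$ when there are $t$ cells below the second row (Proposition \ref{prop:easy}).
\end{enumerate}

Section \ref{sec:prelim} fixes notation for colored set partitions and symmetric functions, and states the results that we quote. In Section \ref{sec:generic} we define $\Phi_f$ and study its coefficients. Section \ref{sec:values} relates its values to Kronecker coefficients, and Section \ref{sec:complexity} contains the reduction and the algorithm.

\section{Preliminaries and Definitions}\label{sec:prelim}

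\subsection{Colored set partitions}
Let $\alpha=(\alpha_1,\dots,\alpha_\ell)$ be a partition of length $\ell=\ell(\alpha)$. We put $m(\alpha)!=\prod_i m_i!$, where $m_i$ is the number of parts equal to $i$. Give the two elements $i$ and $\bar i$ the weight $\alpha_i$. A set partition $\pi$ of $\{1,\dots,\ell\}\cup\{\bar1,\dots,\bar\ell\}$ is \emph{$\alpha$-balanced} if, in every block, the barred and the unbarred elements have the same total weight.

As in \cite{OZ}, a \emph{coloring} of $\pi$ gives distinct colors to its $\ell(\pi)$ blocks. With $r$ colors available there are $(r)_{\ell(\pi)}$ colorings, where $(y)_j=y(y-1)\cdots(y-j+1)$. Define
\[
B_\alpha(y)=\sum_{\pi\ \alpha\text{-balanced}}(y)_{\ell(\pi)} .
\]

\begin{example}
If $\alpha=(2,1,1)$, then there are $2$, $6$ and $1$ balanced set partitions with three, two and one blocks respectively. Hence $B_\alpha(y)=2(y)_3+6(y)_2+y=2y^3-y$.
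\end{example}

In the next lemma $p_\alpha$ is the power sum symmetric function.

\begin{lemma}\label{lem:colors}
The polynomial $B_\alpha(y)$ has degree $\ell(\alpha)$ and leading coefficient $m(\alpha)!$. For every positive integer $r$, the number $B_\alpha(r)$ is the average of $|p_\alpha(z_1,\dots,z_r)|^2$ over independent uniform points $z_1,\dots,z_r$ of the unit circle.
\end{lemma}

\begin{proof}
Every block of a balanced set partition contains a barred and an unbarred element, so there are at most $\ell(\alpha)$ blocks. Equality holds for the matchings that pair elements of equal weight, and there are $m(\alpha)!$ of these.

Expanding $|p_\alpha|^2$ gives one monomial for each map from the $2\ell$ elements to $\{1,\dots,r\}$. Such a map is a colored set partition. The monomial has average $1$ if this set partition is balanced, and average $0$ otherwise.
\end{proof}

\subsection{Symmetric functions}
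Our notation for the ring $\Lambda$ of symmetric functions over $\QQ$ follows \cite{Mac}. In particular $h_0=1$, $h_j=0$ for $j<0$, and $e_j^\perp$ is the adjoint of multiplication by $e_j$. For any finite sequence of integers $\sigma$ we set
\[
s_\sigma=\det(h_{\sigma_i-i+j})_{i,j}, \qquad |\sigma|=\sum_i\sigma_i .
\]
Sorting the numbers $\sigma_i-i$ shows that either $s_\sigma=0$, or $s_\sigma=\pm s_\rho$ for a partition $\rho$ with $|\rho|=|\sigma|$ and $\rho_1\ge\sigma_1$.

If $H(u)$ is a power series with constant term $1$, then $f\langle H\rangle$ denotes the image of $f\in\Lambda$ under the ring homomorphism that sends $h_j$ to the coefficient of $u^j$ in $H$. This homomorphism sends $p_j/j$ to the coefficient of $u^j$ in $\log H$. The trace of a linear map $\gamma$ on the Schur functor $\Sch_\rho$ is $s_\rho\langle\det(1-u\gamma)^{-1}\rangle$.

We collect the identities that we need. Partitions in Frobenius notation are written $(a_1,\dots,a_k\mid b_1,\dots,b_k)$.

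\begin{lemma}\label{lem:ids}\cite[Ch.~I, Sec.~3, 5 and 7]{Mac}
Let $\tau$ be a finite sequence of integers and let $f\in\Lambda$.
\begin{enumerate}
\item[(a)] $s_{(m,\tau)}=\sum_{j\ge0}(-1)^jh_{m+j}\,e_j^\perp s_\tau$ for every $m\in\ZZ$.
\item[(b)] $\sum_{j\ge0}(-v)^j(e_j^\perp f)\langle H\rangle=f\langle(1-vu)H\rangle$.
\item[(c)] $s_{(a_1,\dots,a_k\mid b_1,\dots,b_k)}=\det(s_{(a_i\mid b_j)})_{i,j}$.
\item[(d)] The coefficient of $p_{a+b+1}$ in $s_{(a\mid b)}$ is $(-1)^b/(a+b+1)$.
\end{enumerate}
\end{lemma}

Let $W^\lambda$ be the irreducible representation of the symmetric group indexed by $\lambda$. Then $g(\lambda,\mu,\nu)$ is the multiplicity of $W^\lambda$ in $W^\mu\otimes W^\nu$, and $sk(\lambda,\mu)$ is its multiplicity in $\Sym^2W^\mu$. For a partition $\rho$ we write $\rho[N]=(N-|\rho|,\rho_1,\rho_2,\dots)$.

\subsection{Covariants}
Let $d\ge2$. The group $G=PGL_d(\CC)$ acts by conjugation on $\gl_d$ and on the traceless matrices $\gs_d$. We denote its diagonal torus by $T$. Let $\theta$ be the transposition map on $\gl_d$, and let $\widehat G=G\cup\theta G$ be the group of linear maps generated by $G$ and $\theta$. The trace form identifies $\gs_d$ with its dual as a $\widehat G$-module.

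For a finite dimensional rational $G$-module $M$, let $\Cov(M)$ be the space of $G$-equivariant polynomial maps from $\gs_d$ to $M$. Its component of degree $m$ is $(\Sym^m\gs_d\otimes M)^G$.

\begin{theorem}\label{th:kostant}\cite{Ko}
The space $\Cov(M)$ is a free graded module over the polynomial ring $\CC[\tr X^2,\dots,\tr X^d]$. Let $F_1,\dots,F_l$ be a homogeneous basis.
\begin{enumerate}
\item[(a)] If $X\in\gs_d$ is diagonal with distinct entries, then $F_1(X),\dots,F_l(X)$ is a basis of the zero weight space $M^T$.
\item[(b)] If $M$ is irreducible, then each $\deg F_i$ is at most the height of the highest weight of $M$.
\end{enumerate}
\end{theorem}

The highest root has height $d-1$. By (b), the degrees are therefore at most $j(d-1)$ whenever $M\subseteq\gs_d^{\otimes j}$.

\subsection{Complexity}
A function is called \emph{$\SP$-hard} if every function in $\SP$ can be computed in deterministic polynomial time with an oracle for it. Partitions are always written in unary, so the input $(\lambda,n,d)$ has size of order $nd$. We start from Valiant's theorem \cite{Va} that the permanent of a matrix with entries in $\{0,1\}$ is $\SP$-hard.

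\section{The generic coloring polynomial}\label{sec:generic}

Let $x$ and $y$ be indeterminates. For a symmetric function $f=\sum_\alpha f_\alpha p_\alpha$ we define
\begin{equation}\label{eq:Phi}
\Phi_f(x,y)=\sum_\alpha f_\alpha\,x^{\ell(\alpha)}B_\alpha(y).
\end{equation}
If $f$ has degree $S$, then $\Phi_f$ has degree at most $S$ in each variable. By Lemma \ref{lem:colors},
\begin{equation}\label{eq:diag}
\text{the coefficient of $x^Ky^K$ in $\Phi_f$ is }\sum_{\ell(\alpha)=K}f_\alpha\,m(\alpha)!.
\end{equation}

\begin{example}\label{ex:small}
We have $\Phi_{s_1}=xy$. Since $s_2=(p_1^2+p_2)/2$ and $B_{(1,1)}(y)=2(y)_2+y$, we also have $\Phi_{s_2}=\frac12\big(x^2(2y^2-y)+xy\big)$.
\end{example}

We now choose $f$ so that the sum in Equation \eqref{eq:diag} contains a permanent. Fix a positive integer $k$, and let
\[
\kappa=\big(k(k-1),\dots,2k,k,0\mid k-1,\dots,1,0\big),\qquad
\eta_{ij}=k(k-i)+(k-j)+1\quad(1\le i,j\le k).
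\]
The $\eta_{ij}$ are the sizes of the hooks in the determinant for $s_\kappa$ in Lemma \ref{lem:ids}(c). They are the numbers $1,2,\dots,k^2$, each occurring once. For a $k\times k$ matrix $\mathbf u=(u_{ij})$ of positive integers, put
\[
f_{\mathbf u}=s_\kappa^2\prod_{i,j}s_{(\eta_{ij})}^{\,u_{ij}-1},\qquad
K_{\mathbf u}=2k+\sum_{i,j}(u_{ij}-1).
\]
Finally, define a polynomial in the entries of $\mathbf u$ by
\begin{equation}\label{eq:Q}
Q(\mathbf u)=\sum_{\sigma,\sigma'\in S_k}\sgn(\sigma\sigma')
\prod_{i:\,\sigma(i)=\sigma'(i)}\frac{u_{i\sigma(i)}(u_{i\sigma(i)}+1)}{\eta_{i\sigma(i)}^2}
\prod_{i:\,\sigma(i)\ne\sigma'(i)}\frac{u_{i\sigma(i)}u_{i\sigma'(i)}}{\eta_{i\sigma(i)}\eta_{i\sigma'(i)}}.
\end{equation}

\begin{example}
For $k=2$ we have $\kappa=(3,2)$ and $(\eta_{11},\eta_{12},\eta_{21},\eta_{22})=(4,3,2,1)$. The terms of $s_\kappa$ with the fewest power sum factors are $-p_4p_1/4+p_3p_2/6$, and
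\[
Q(\mathbf u)=\frac{u_{11}(u_{11}+1)u_{22}(u_{22}+1)}{16}+\frac{u_{12}(u_{12}+1)u_{21}(u_{21}+1)}{36}-\frac{u_{11}u_{12}u_{21}u_{22}}{12}.
\]
The quadratic part of $Q$ is $u_{11}u_{22}/16+u_{12}u_{21}/36$, which is the permanent of $(u_{ij}/\eta_{ij}^2)$.
\end{example}

\begin{prop}\label{prop:per}
With $K=K_{\mathbf u}$, the coefficient of $x^Ky^K$ in $\Phi_{f_{\mathbf u}}$ is
\[
Q(\mathbf u)\prod_{i,j}\frac{(u_{ij}-1)!}{\eta_{ij}^{\,u_{ij}-1}} .
\]
The polynomial $Q$ has degree at most $2k$, and its homogeneous component of degree $k$ is $\per(u_{ij}/\eta_{ij}^2)$.
\end{prop}

\begin{proof}
Expand $f_{\mathbf u}$ in power sums using Lemma \ref{lem:ids}(c) and (d). Every term has at least $K$ factors, and the terms with exactly $K$ factors add up to
\[
\det\Big(\frac{p_{\eta_{ij}}}{\eta_{ij}}\Big)^2\prod_{i,j}\Big(\frac{p_{\eta_{ij}}}{\eta_{ij}}\Big)^{u_{ij}-1}.
\]
The signs from part (d) are constant on the columns of the determinant, so they disappear when it is squared.

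Consider the term $p_\alpha$ that comes from a pair of permutations $(\sigma,\sigma')$. Let $\delta_{ij}\in\{0,1,2\}$ count how many of $\sigma$ and $\sigma'$ send $i$ to $j$. Because the $\eta_{ij}$ are distinct, $m(\alpha)!=\prod_{i,j}(u_{ij}-1+\delta_{ij})!$. Dividing by $(u_{ij}-1)!$ leaves $1$, $u_{ij}$ or $u_{ij}(u_{ij}+1)$. The first claim now follows from Equation \eqref{eq:diag}.

If $\sigma$ and $\sigma'$ agree in $a$ places, then the monomials in the corresponding summand of Equation \eqref{eq:Q} have degrees between $2k-a$ and $2k$. Degree $k$ therefore occurs only when $\sigma=\sigma'$, and that summand contributes $\prod_iu_{i\sigma(i)}/\eta_{i\sigma(i)}^2$.
\end{proof}

\section{$\Phi_f(c,r)$ is a combination of rectangular Kronecker coefficients}\label{sec:values}

The goal of this section is to evaluate $\Phi_f$ at pairs of positive integers using only rectangular Kronecker coefficients. We first turn these coefficients into dimensions of invariants, and then turn the dimensions into traces of permutation matrices.

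\subsection{The stable range}
Define linear functionals $b_d$ and $\hat b_d$ on $\Lambda$ by
\[
b_d(s_\rho)=\dim(\Sch_\rho\,\gs_d)^G,\qquad \hat b_d(s_\rho)=\dim(\Sch_\rho\,\gs_d)^{\widehat G}.
\]
The first formula below is Manivel's \cite{Man}. We give a proof that covers both.

\begin{prop}\label{prop:stable}
If $d\ge2$ and $n\ge|\rho|$, then
\[
g(\rho[nd],n^d,n^d)=b_d(s_\rho)\qquad\text{and}\qquad sk(\rho[nd],n^d)=\hat b_d(s_\rho).
\]
\end{prop}

\begin{proof}
Let $m\le n$. The restriction of $W^{n^d}$ to $S_m\times S_{nd-m}$ is $\bigoplus_\mu W^\mu\otimes W^{\mu^c}$. Here $\mu$ runs over the partitions of $m$ with at most $d$ rows, and $\mu^c$ is the complement of $\mu$ in the rectangle. The $W^{\mu^c}$ are pairwise non-isomorphic, and each has an invariant symmetric form. Hence, as $S_m$-modules,
\begin{equation}\label{eq:inv}
(W^{n^d}\otimes W^{n^d})^{S_{nd-m}}\cong\bigoplus_{\mu\vdash m,\ \ell(\mu)\le d}W^\mu\otimes W^\mu ,
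\end{equation}
and the exchange of the two factors on the left corresponds to their exchange on the right.

By Schur--Weyl duality, the right side of Equation \eqref{eq:inv} is also
\[
\bigoplus_\mu\End(W^\mu)\cong\End_{GL_d}\big((\CC^d)^{\otimes m}\big)=(\gl_d^{\otimes m})^G .
\]
This space is spanned by permutation operators, and $\theta$ sends each of them to its inverse. Thus $\theta$ is again the exchange of the two factors.

Let $\chi$ be the Frobenius characteristic of $W^{n^d}\otimes W^{n^d}$. By Frobenius reciprocity we conclude that $\langle h_{nd-m}s_\beta,\chi\rangle=\dim(\Sch_\beta\gl_d)^G$ for every $\beta\vdash m$. The same identity holds with $\Sym^2W^{n^d}$ in place of the tensor square and $\widehat G$ in place of $G$.

Now expand $s_{\rho[nd]}$ by Lemma \ref{lem:ids}(a). It follows that the two Kronecker coefficients are the dimensions of the invariants in the virtual module obtained by applying $\sum_j(-1)^je_j^\perp s_\rho$ to $\gl_d$. Since $\gl_d=\gs_d\oplus\CC$ as a $\widehat G$-module, Lemma \ref{lem:ids}(b) with $v=1$ identifies this virtual module with $\Sch_\rho\,\gs_d$.
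\end{proof}

\subsection{Permutation matrices}
For the rest of this section let $d=cr$ with $c\ge2$, and let $\zeta$ be a primitive $c$th root of unity. Let $w\in GL_d$ be a permutation matrix with $r$ cycles of length $c$. The symbol $\int dD$ denotes the average over all diagonal unitary matrices $D$.

Let $M$ be a finite dimensional rational $\widehat G$-module with character $\chi_M$. The rule $(\theta F)(X)=\theta\cdot F(X^{\mathsf T})$ defines an involution of $\Cov(M)$ that preserves degrees and commutes with multiplication by each $\tr X^i$. We may therefore choose the basis in Theorem \ref{th:kostant} so that $\theta F_i=\epsilon_iF_i$ with $\epsilon_i=\pm1$. Put
\[
N_M(q)=\sum_iq^{\deg F_i},\qquad \widehat N_M(q)=\sum_{i:\,\epsilon_i=1}q^{\deg F_i}.
\]
Then
\begin{equation}\label{eq:hilb}
N_M(q)=\prod_{i=2}^d(1-q^i)\sum_{m\ge0}\dim(\Sym^m\gs_d\otimes M)^G\,q^m,
\end{equation}
and $\widehat N_M$ is given by the same formula with $\widehat G$ in place of $G$. In particular both polynomials are additive in $M$, so they are defined for virtual modules.

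\begin{lemma}\label{lem:trace}
We have $N_M(\zeta)=\int\chi_M(wD)\,dD$. If $c$ is odd, then also
\[
2\widehat N_M(\zeta)=N_M(\zeta)+\chi_M(\theta w).
\]
\end{lemma}

\begin{proof}
For $1\le a\le r$, place the numbers $a,a\zeta,\dots,a\zeta^{c-1}$ along the $a$th cycle of $w$. For a suitable direction of the cycles this gives a diagonal matrix $X$ with $wXw^{-1}=\zeta X$. It has trace zero and distinct entries. By Theorem \ref{th:kostant}(a) the vectors $F_i(X)$ form a basis of $M^T$, and
\[
w\cdot F_i(X)=F_i(\zeta X)=\zeta^{\deg F_i}F_i(X),\qquad \theta\cdot F_i(X)=\epsilon_iF_i(X).
\]
Therefore $N_M(\zeta)$ is the trace of $w$ on $M^T$, and $2\widehat N_M(\zeta)-N_M(\zeta)$ is the trace of $\theta w$ on $M^T$. Averaging over $D$ projects $M$ onto $M^T$, so these two traces are $\int\chi_M(wD)\,dD$ and $\int\chi_M(\theta wD)\,dD$.

Conjugating $\theta w$ by a diagonal unitary matrix $D_0$ gives $\theta wD$ with $D=(w^{-1}D_0w)^{-1}D_0^{-1}$. If $c$ is odd, then $-1$ is not an eigenvalue of $w$. The homomorphism $D_0\mapsto D$ then has invertible differential, so it is onto. Hence $\chi_M(\theta wD)=\chi_M(\theta w)$ for all $D$.
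\end{proof}

We also need the spectra of these elements on $\gl_d$.

\begin{lemma}\label{lem:spectra}
Let $z_a$ be the product of the entries of $D$ along the $a$th cycle of $w$. Then
\[
\det\big(1-u\Ad(wD)\big)^{-1}=H_D(u^c),\quad\text{where}\quad
\log H_D(u)=\sum_{j\ge1}c\,|p_j(z_1,\dots,z_r)|^2\frac{u^j}{j}.
\]
If $c$ is odd, then
\[
\det\big(1-u\,\theta\Ad(w)\big)^{-1}=H_\theta(u^c),\quad\text{where}\quad
H_\theta(u)=(1-u)^{-r}(1-u^2)^{-r(d-1)/2}.
\]
\end{lemma}

\begin{proof}
The trace of $\Ad(wD)^i$ on $\gl_d$ is $|\tr(wD)^i|^2$. This vanishes unless $i=cj$ for some $j$, and in that case it equals $c^2|p_j(z_1,\dots,z_r)|^2$. The first formula follows.

The map $\theta\Ad(w)$ permutes the matrix units. The diagonal units form $r$ orbits of length $c$. When $c$ is odd, no power of $w$ exchanges two indices, so the other $d(d-1)$ units form orbits of length $2c$.
\end{proof}

\subsection{Products of Schur functions}
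Let $f=s_{\nu^{(1)}}\cdots s_{\nu^{(L)}}$ be a product of Schur functions of total degree $S\ge1$, and suppose that $c\ge L+2$. Let $\ell$ be the largest length of the partitions $\nu^{(a)}$. We interleave them into one sequence $\tau$ of length $c\ell$ by setting
\begin{equation}\label{eq:tau}
\tau_{a+c(i-1)}=c\,\nu^{(a)}_i\qquad(1\le a\le L,\ 1\le i\le\ell)
\end{equation}
and taking all other entries to be $0$. We write $t=|\tau|=cS$.

\begin{lemma}\label{lem:factor}
For all scalars $a_1,a_2$ and every power series $H$ with constant term $1$,
\[
s_\tau\big\langle(1+a_1u+a_2u^2)H(u^c)\big\rangle=f\langle H\rangle .
\]
\end{lemma}

\begin{proof}
Let $\tilde h_m$ be the coefficient of $u^m$ in $H(u^c)$, and let $C_j$ be the column vector $(\tilde h_{\tau_i-i+j})_{1\le i\le c\ell}$. The left side is the determinant with columns $C_j+a_1C_{j-1}+a_2C_{j-2}$ for $1\le j\le c\ell$.

Every $\tau_i$ is divisible by $c$, so the $i$th entry of $C_j$ vanishes unless $i\equiv j\pmod c$. Since $c\ge L+2$, we have $\tau_i=0$ whenever $i\equiv0$ or $i\equiv-1\pmod c$. It follows that $C_0=C_{-1}=0$, and column operations reduce the determinant to $\det(C_1,\dots,C_{c\ell})$.

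Grouping the rows and the columns by their residues modulo $c$ makes this matrix block diagonal. The block of residue $a$ has determinant $s_{\nu^{(a)}}\langle H\rangle$ for $1\le a\le L$, and the remaining blocks have determinant $1$.
\end{proof}

Now fix an integer $n\ge(d+1)t$. For $-t\le m\le dt$ define
\[
\gamma_m=\begin{cases}
\pm\, g(\rho[nd],n^d,n^d)&\text{if $s_{(m,\tau)}=\pm s_\rho$ for a partition $\rho$,}\\
0&\text{if $s_{(m,\tau)}=0$.}
\end{cases}
\]
Let $E(q)$ be the sum of the terms of degree at most $dt$ in the Laurent polynomial
\[
\prod_{i=2}^d(1-q^i)\sum_{m=-t}^{dt}\gamma_mq^m .
\]
Define $\widehat E(q)$ in the same way, with $sk(\rho[nd],n^d)$ in place of $g(\rho[nd],n^d,n^d)$.

\begin{theorem}\label{th:values}
For $f$, $c$, $r$ and $n$ as above, $\Phi_f(c,r)=E(\zeta)$. If $c$ is odd, then also
\[
\Phi_f(c,r)=2\widehat E(\zeta)-f\langle H_\theta\rangle .
\]
\end{theorem}

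\begin{example}
Let $f=s_1$, $c=3$ and $r=1$, so that $d=3$ and $\tau=(3,0,0)$. The known Hilbert series for the invariants of two $3\times3$ matrices \cite{Te} gives
\[
E(q)=-q^{-1}-q+q^2+3q^3+2q^4+q^5+q^6 .
\]
At a primitive cube root of unity this equals $3$, in agreement with $\Phi_{s_1}=xy$ from Example \ref{ex:small}.
\end{example}

\begin{proof}[Proof of Theorem \ref{th:values}]
If $s_{(m,\tau)}=\pm s_\rho$ and $m\le dt$, then $|\rho|=m+t\le n$. Proposition \ref{prop:stable} therefore gives $\gamma_m=b_d(s_{(m,\tau)})$. For $m<-t$ the function $s_{(m,\tau)}$ has negative degree and vanishes.

Let $M_j$ be the virtual $\widehat G$-module obtained by applying $e_j^\perp s_\tau$ to $\gs_d$. By Lemma \ref{lem:ids}(a) and Equation \eqref{eq:hilb},
\begin{equation}\label{eq:E}
\prod_{i=2}^d(1-q^i)\sum_{m\ge-t}b_d(s_{(m,\tau)})\,q^m=\sum_{j=0}^t(-q)^{-j}N_{M_j}(q).
\end{equation}
Each $M_j$ is an integer combination of submodules of $\gs_d^{\otimes(t-j)}$. By Theorem \ref{th:kostant}(b), the right side of Equation \eqref{eq:E} has degree at most $dt$. The terms of degree at most $dt$ on the left side only involve $m\le dt$. Hence both sides are equal to $E(q)$.

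On $\gs_d$ the series $\det(1-u\Ad(wD))^{-1}$ is $(1-u)H_D(u^c)$, by Lemma \ref{lem:spectra}. We now apply Lemma \ref{lem:trace}, then Lemma \ref{lem:ids}(b) with $v=\zeta^{-1}$, and then Lemma \ref{lem:factor}:
\begin{align*}
E(\zeta)&=\int\sum_j(-\zeta)^{-j}(e_j^\perp s_\tau)\big\langle(1-u)H_D(u^c)\big\rangle\,dD\\
&=\int s_\tau\big\langle(1-\zeta^{-1}u)(1-u)H_D(u^c)\big\rangle\,dD
=\int f\langle H_D\rangle\,dD .
\end{align*}
If $f=\sum_\alpha f_\alpha p_\alpha$, then
\[
f\langle H_D\rangle=\sum_\alpha f_\alpha\,c^{\ell(\alpha)}|p_\alpha(z_1,\dots,z_r)|^2 .
\]
The $z_a$ are independent and uniform on the unit circle. By Lemma \ref{lem:colors} and Equation \eqref{eq:Phi}, the average of this expression is $\Phi_f(c,r)$.

The same argument shows that $\widehat E(q)=\sum_j(-q)^{-j}\widehat N_{M_j}(q)$. For odd $c$, the second parts of Lemmas \ref{lem:trace} and \ref{lem:spectra} then give
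\[
2\widehat E(\zeta)-E(\zeta)=s_\tau\big\langle(1-\zeta^{-1}u)(1-u)H_\theta(u^c)\big\rangle=f\langle H_\theta\rangle .\qedhere
\]
\end{proof}

\section{Complexity of $g(\lambda,n^d,n^d)$}\label{sec:complexity}

\subsection{Hardness}
Proposition \ref{prop:per} recovers permanents from coefficients of $\Phi_f$, and Theorem \ref{th:values} supplies enough values of $\Phi_f$ to find those coefficients. Together they give our main result.

\begin{theorem}\label{th:hard}
Fix $\varepsilon>0$. For unary input, each of the functions $g(\lambda,n^d,n^d)$ and $sk(\lambda,n^d)$ is $\SP$-hard. This remains true when $\lambda\vdash nd$ is required to satisfy
\[
\lambda_1\ge n(d-1)\qquad\text{and}\qquad\lambda_3+\lambda_4+\cdots\le d^\varepsilon .
\]
\end{theorem}

\begin{remark}
The partitions that matter in geometric complexity theory have a long first row and few rows in total (see \cite{IP}). The partitions in Theorem \ref{th:hard} are of this kind. The width $n$ is much larger than the height $d$ in all of our instances, and we do not know whether the square case $n=d$ is hard.
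\end{remark}

\begin{proof}[Proof of Theorem \ref{th:hard}]
Let $A$ be a $k\times k$ matrix with entries in $\{0,1\}$. We compute $\per A$ with an oracle for either of the two functions.

For $1\le a,b\le 2k+1$, let $\mathbf u(a,b)$ be the matrix with entries $a+b\,\eta_{ij}^2A_{ij}$. By Proposition \ref{prop:per}, $Q(\mathbf u(a,b))$ is a polynomial in $a$ and $b$ of degree at most $2k$. Its homogeneous component of degree $k$ is $\per(a/\eta_{ij}^2+bA_{ij})$, so its coefficient of $a^0b^k$ is $\per A$. By interpolation, it is enough to find $Q(\mathbf u)$ for these $(2k+1)^2$ matrices $\mathbf u$.

Fix one of them and let $f=f_{\mathbf u}$. The entries of $\mathbf u$ are $O(k^5)$. Thus $f$ is a product of $L=O(k^7)$ Schur functions and has degree $S=O(k^9)$. By Proposition \ref{prop:per} it is enough to find $\Phi_f$, which has degree at most $S$ in each variable.

Let $c$ run over the first $S+1$ odd integers that are at least $L+2$, and let $c_{\max}$ be the largest of them. Let $r$ run over the $S+1$ consecutive integers that start at $(c_{\max}S)^{\lceil1/\varepsilon\rceil}$. The values of $\Phi_f$ on this grid determine it, again by interpolation.

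For each pair $(c,r)$ set $d=cr$, $t=cS$ and $n=(d+1)t$, and form the sequence $\tau$ of Equation \eqref{eq:tau}. All of these numbers are bounded by a polynomial in $k$. We straighten each $s_{(m,\tau)}$ with $-t\le m\le dt$ by sorting, and obtain $E(q)$ or $\widehat E(q)$ from at most $n+1$ oracle calls. Its value at $\zeta$ is found by multiplying by $q^t$, which equals $1$ at $\zeta$, and reducing modulo the $c$th cyclotomic polynomial. The number $f\langle H_\theta\rangle$ is a product of $L$ explicit integer determinants. Theorem \ref{th:values} now gives $\Phi_f(c,r)$.

Every oracle answer is at most $(nd)!$. So all the numbers in the computation have polynomially many digits, and the reduction runs in polynomial time.

It remains to check the shape of the queries. Each has $\lambda=\rho[nd]$ with $|\rho|=m+t\le n$ and $\rho_1\ge m$. Therefore $\lambda_1\ge n(d-1)$. The number of cells below the second row is $|\rho|-\rho_1\le t$, and $t\le r^\varepsilon\le d^\varepsilon$ by the choice of $r$.
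\end{proof}

\begin{cor}
For unary input, computing $g(\lambda,n^d,n^d)$ and computing an arbitrary Kronecker coefficient are equivalent under polynomial time Turing reductions. Moreover, computing $\dim(\Sch_\rho\,\gs_d)^{PGL_d}$ from $\rho$ and $d$ is $\SP$-hard.
\end{cor}

\begin{proof}
The general Kronecker coefficient is a difference of two $\SP$ functions \cite{BI}, so Theorem \ref{th:hard} reduces it to the rectangular case. The reverse reduction is trivial. The second statement follows from Proposition \ref{prop:stable}, since all the queries above satisfy $|\rho|\le n$.
\end{proof}

\subsection{Few cells below the second row}
The next result shows that $d^\varepsilon$ cannot be replaced in Theorem \ref{th:hard} by $\log^2d$, unless every function in $\SP$ can be computed in polynomial time.

\begin{prop}\label{prop:easy}
Let $\lambda\vdash nd$ have $t$ cells below its second row. Then $g(\lambda,n^d,n^d)$ can be computed in time $2^{O(\sqrt t)}(nd)^{O(1)}$.
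\end{prop}

\begin{proof}
Let $R$ be the quotient of $\Lambda$ by the elements of degree greater than $t$. With the power sum basis it is a $\QQ$-algebra of dimension $2^{O(\sqrt t)}$. Over any commutative $\QQ$-algebra, Newton's identities give the characteristic polynomial of a matrix in polynomially many ring operations.

Write $\lambda=(\lambda_1,\lambda_2,\tau)$. Two applications of Lemma \ref{lem:ids}(a) express $s_\lambda$ as a signed sum of $O(t^2+1)$ terms of the form $h_ah_b\,e_i^\perp e_j^\perp s_\tau$. We expand these in $R$. It then suffices to compute $\langle h_ah_bp_\alpha,\chi\rangle$ for $|\alpha|\le t$ and $a+b+|\alpha|=nd$, where $\chi$ is the Frobenius characteristic of $W^{n^d}\otimes W^{n^d}$.

Restrict to $S_b\times S_{|\alpha|}\times S_a$, as in the proof of Proposition \ref{prop:stable}. This gives
\begin{equation}\label{eq:skew}
\langle h_ah_bp_\alpha,\chi\rangle=\sum_{\substack{\mu\subseteq\nu\subseteq n^d\\ |\mu|=b}}\langle s_{\nu/\mu},p_\alpha\rangle^2 .
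\end{equation}
Let $J=(h_{j-i})_{0\le i,j<n+d}$, and let $J'$ and $J''$ be its copies over the two factors of $R\otimes R$. Let $\Delta$ be the diagonal matrix with entries $1,q,\dots,q^{n+d-1}$. The $d\times d$ minors of $J$ are the skew Schur functions $s_{\nu/\mu}$ with $\mu,\nu\subseteq n^d$. By the Cauchy--Binet formula, the trace of $\Delta J'(J'')^{\mathsf T}$ on the $d$th exterior power is
\[
q^{\binom d2}\sum_{\mu\subseteq\nu\subseteq n^d}q^{|\mu|}\,s_{\nu/\mu}\otimes s_{\nu/\mu}.
\]
Up to sign, this trace is a coefficient of a characteristic polynomial over $(R\otimes R)[q]$. All the sums in Equation \eqref{eq:skew} can be read off from it by pairing with $p_\alpha\otimes p_\alpha$. The degrees in $q$ and the lengths of the rational numbers that occur are polynomial in $nd$, which gives the stated running time.
\end{proof}

\end{document}
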